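\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\e}{\operatorname{e}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Linear correlations of the divisor function\\ and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bettin's theorem that the series $\sum d(n_1)\cdots d(n_k)(n_1\cdots n_k)^{-s}$, taken over the positive solutions of $a_1n_1+\cdots+a_kn_k=0$, continues meromorphically to $\Re(s)>1-\frac2{k+1}$. The proof covers the shifted series and gives its polar part explicitly. We write the series as the integral of a product of Estermann functions and telescope the product along the convergents of the variable of integration. The resulting bounds are polynomial in $s$, in the $a_i$ and in the shifts, with degree independent of $k$.
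\end{abstract}

\section{Introduction}

For $k\geq3$ and $\ba=(a_1,\dots,a_k)\in\Z_{\neq0}^k$, let
\[
\cA_{\ba}(s):=\sum_{\substack{n_1,\dots,n_k\geq1\\ a_1n_1+\cdots+a_kn_k=0}}\frac{d(n_1)\cdots d(n_k)}{(n_1\cdots n_k)^s},\qquad \sigma:=\Re(s)>1-\frac1k,
\]
where $d$ is the divisor function. Bettin~\cite{Bet} continued this series past its abscissa of convergence, with applications to rational points on the variety $\sum a_ix_iy_i=0$ and to moments of Dirichlet $L$-functions. Our purpose is to give a simpler proof of his result. We write $H:=\max_i|a_i|$ and $x^+:=\max(x,0)$.

\begin{theo}\label{t1}
Let $k\geq3$ and $\ba\in\Z_{\neq0}^k$. There are real numbers $c_{m,j}(\ba)$ for which
\[
\mathcal F_{\ba}(s):=\cA_{\ba}(s)-\sum_{\frac{k+2}2\leq m\leq k}\ \sum_{j=1}^{m+1}\frac{c_{m,j}(\ba)}{(s-1+\frac1m)^j}
\]
continues holomorphically to $\sigma>1-\frac2{k+1}$. If $0<\eps<1$ and $\sigma\geq1-\frac{2-\eps}{k+1}$, then, with an absolute constant $A$,
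\[
\mathcal F_{\ba}(s)\ll_\eps k^{Ak}\big(H(1+|s|)\big)^{Ak(1-\frac1k-\sigma)^++\eps}.
\]
\end{theo}

As in~\cite{Bet}, this follows from a theorem with shifts, Theorem~\ref{t2} below. The regions and the polar terms are those of~\cite[Theorems 1 and 3]{Bet}. The bounds differ in two ways. Our exponents of $H$ and $1+|s|$ are smaller by a factor of order $k$. On the other hand, the bounds printed in~\cite{Bet} fail at the right edge of their range, and near that edge ours carry an additional factor; see Remark~\ref{rem}.

The only earlier proof we know of is Bettin's. It localizes all $k$ variables, eliminates one with Ramanujan's expansion, separates the others with a multiple Mellin integral, and applies the functional equation of the Estermann function
\[
D(s,\theta)=\sum_{n\geq1}d(n)n^{-s}\e(n\theta),\qquad \e(x):=e^{2\pi ix}.
\]
Much of the work then lies in reassembling the polar terms.

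We use instead the link between $D(s,\theta)$ and the continued fraction of $\theta$. At $s=1$ this goes back to Wilton~\cite{Wil}; see also Balazard and Martin~\cite{BM}. Bettin~\cite{Bet15} and Maier and Rassias~\cite{MR} used it to estimate the moments of $\Im D(1,\theta)$. At $s=\frac12$, Bettin~\cite{Bet16} obtained an expansion along the convergents by iterating a reciprocity law, as suggested by Young~\cite{You1}. Our Lemma~\ref{step} is an approximate form of such expansions, with general parameters. We derive it from a series over the rationals, which is the Fourier transform of a smoothed Ramanujan expansion like those in~\cite{You2,Bet}. What we add is the observation that telescoping the whole product of Estermann functions gives the continuation and the poles at once.

Here is the argument in outline, ignoring logarithms and the coefficients $a_i$. For $\sigma>1$ we have $\cA_{\ba}(s)=\int_0^1F(\theta)\,d\theta$, where $F(\theta)=\prod_iD(s,a_i\theta)$. Put $u=1-\sigma$. If $r,r'$ are consecutive convergents of $\theta$, with denominators $q<q'$, then
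\[
D(s,r')=D(s,r)+\big(\text{an explicit multiple of }|\theta-r|^{s-1}\big)+O(q'^{\,2u-1}).
\]
We write $F(\theta)$ as the sum of its increments $F(r')-F(r)$ and integrate. The explicit terms give the integrals $\int_0^\xi t^{m(s-1)}dt$, and hence the poles at $1-\frac1m$. Each remaining term has one factor $O(q'^{\,2u-1})$, and its other $k-1$ factors are controlled by the largest partial quotient of $r'$. These terms contribute at most $\sum_qq^{2u-3}(q+q^{(k-1)u})$, which converges for $u<\frac2{k+1}$.

Section~\ref{s2} states the shifted theorem, and Section~\ref{s3} deduces Theorem~\ref{t1}. Section~\ref{s4} treats absolute convergence. The telescoping is carried out in Section~\ref{s5}, using two lemmas on a single Estermann function that are proved in Section~\ref{s6}. Section~\ref{s7} identifies the polar part and proves the bound. No result of~\cite{Bet} is used.

\section{The shifted case}\label{s2}

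Let $\tau_{\alpha,\beta}(n):=\sum_{xy=n}x^{-\alpha}y^{-\beta}$. For $\balpha,\bbeta\in\C^k$ put\footnote{The definition in the arXiv version of~\cite{Bet} has $n_i^{1/2+s}$, but its statements and proofs use $n_i^s$.}
\[
\cA=\cA_{\ba;\balpha,\bbeta}(s):=\sum_{\substack{n_1,\dots,n_k\geq1\\ a_1n_1+\cdots+a_kn_k=0}}\ \prod_{i=1}^k\frac{\tau_{\alpha_i,\beta_i}(n_i)}{n_i^s},\qquad
D_{\alpha,\beta}(s,\theta):=\sum_{n\geq1}\frac{\tau_{\alpha,\beta}(n)}{n^s}\e(n\theta).
\]
For rational $\theta$ the second series is understood by analytic continuation. We shall consider shifts with
\begin{equation}\label{box}
|\Re\alpha_i|,\,|\Re\beta_i|<\frac1{2(k-1)}\qquad(1\leq i\leq k),
\end{equation}
and we set
\[
S:=\sum_{i=1}^k\big(|\Re\alpha_i|+|\Re\beta_i|\big),\qquad \eta:=\tfrac32S,\qquad Y:=1+\max_i\big(|\Im\alpha_i|+|\Im\beta_i|\big).
\]

A \emph{type} $\ft$ consists of a non-empty set $I\subseteq\{1,\dots,k\}$ and, for each $i\in I$, an ordering $(\alpha_i^*,\beta_i^*)$ of the pair $\alpha_i,\beta_i$. There are $3^k-1$ types. Given one, we write $J$ for the complement of $I$ and
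\[
z_i:=1-s-\alpha_i^*,\qquad z_i':=1-s-\beta_i^*,\qquad Z:=\sum_{i\in I}z_i.
\]
Let $s_\ft$ be the value of $s$ at which $Z=1$, and let $C_\ft=C_\ft(\balpha,\bbeta)$ be the value at $s=s_\ft$ of
\begin{equation}\label{defC}
\begin{split}
&\frac1\pi\sin\Big(\pi\sum_{i\in I,\,a_i>0}z_i\Big)\prod_{i\in I}\frac{\zeta(1+z_i-z_i')\Gamma(z_i)}{|a_i|^{z_i}}\\
&\qquad\times\sum_{q\geq1}\ \prod_{i\in I}\Big(\frac q{(a_i,q)}\Big)^{z_i'-z_i-1}\sumstar_{h\bmod q}\ \prod_{j\in J}D_{\alpha_j,\beta_j}\Big(s,\frac{a_jh}q\Big),
\end{split}
\end{equation}
where the star restricts to $(h,q)=1$. The polar part is
\[
\cM=\cM_{\ba;\balpha,\bbeta}(s):=\sum_{\ft:\ |I|\geq\frac{k+2}2}\frac{C_\ft}{1-Z}.
\]
By the reflection formula for $\Gamma$, this is the function $\cM$ of~\cite{Bet}. In Section~\ref{s7} we check that it is well defined under~\eqref{box} for $\eta<1$, also when $\alpha_i=\beta_i$.

\begin{theo}\label{t2}
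Let $k\geq3$ and $\ba\in\Z_{\neq0}^k$. The series $\cA$ continues meromorphically in $(s,\balpha,\bbeta)$ to the region given by~\eqref{box} and $\sigma>1-\frac{2-2\eta}{k+1}$. On the part of this region where $\eta\geq1$ it converges absolutely, and on the part where $\eta<1$ the difference $\cA-\cM$ is holomorphic.

Suppose further that $0<\eps<1$, $\eta<1$, $\sigma\geq1-\frac{2-2\eta-\eps}{k+1}$, and $|\Re\alpha_i|,|\Re\beta_i|\leq\frac{1-\eps}{2(k-1)}$ for all $i$. Then
\begin{equation}\label{bound}
\cA-\cM\ll_\eps k^{Ak}\,Y^AH^{\eta+\eps}\big(H(1+|s|)\big)^{A\kappa},
\end{equation}
where $A$ is absolute and $\kappa\in[0,1]$ is given by
\[
\kappa:=\frac{(k+1)(1-\frac1k-\sigma)+\eta+\eps}{1-\frac1k-\eta}
\]
if the numerator is positive, and by $\kappa:=0$ otherwise.
\end{theo}

\begin{remark}\label{rem}
The bound printed in~\cite[Theorem 3]{Bet} is $\big((kH/\eps)^A(1+|s|)^7Y^7\big)^{Ak\kappa}$. For any fixed $c>0$ it follows from~\eqref{bound} in the range $\kappa\geq c$, with $A$ depending on $c$. Also, for fixed $k$, Theorem~\ref{t1} gives the bound of~\cite[Theorem 1]{Bet} up to $\sigma=1-\frac1k$.

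As $\kappa\to0$ we keep the factor $k^{Ak}Y^AH^{\eta+\eps}$, which the printed bounds omit. It comes from the sizes of $\cA$ and $\cM$ on the line $\kappa=0$. The interpolation in~\cite{Bet} likewise starts from a bound of size $k^{Ak}$ at the right edge (see Section~5 there), and some such factor is necessary. Indeed, for zero shifts the printed exponents vanish at some $\sigma\in(1-\frac1k,1]$, so they would give $\mathcal F_{\ba}(s)\ll_\eps1$ on that line. But by almost periodicity $\limsup_{t\to\infty}|\mathcal F_{\ba}(\sigma+it)|=\cA_{\ba}(\sigma)$, and for $\ba=(1,-1,\dots,1,-1)$ the range $|\theta|\leq3^{-k}/6$ shows that
\[
\cA_{\ba}(\sigma)\geq\int_{-1/2}^{1/2}\Big|\sum_{n\leq3^k}\frac{\e(n\theta)}n\Big|^kd\theta\geq\frac13\Big(\frac k6\Big)^k.
\]
\end{remark}

\section{The proof of Theorem~\ref{t1}}\label{s3}

\begin{remark}\label{conv}
From now on $A$ is an absolute constant that may change at each appearance, and $0<\delta\leq\frac1{100}$. Implied constants are absolute unless marked, so their $k$-th powers are absorbed by $\delta^{-Ak}$. Complex powers take their principal values. We put
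\[
\lambda_i:=1-s-\alpha_i,\qquad\mu_i:=1-s-\beta_i,
\]
so that $\{z_i,z_i'\}=\{\lambda_i,\mu_i\}$. We shall use the following consequence of the maximum principle: if a series of holomorphic functions on a domain converges locally uniformly outside finitely many complex hyperplanes, then it does so on the whole domain.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $\alpha_i=t$ and $\beta_i=0$ for all $i$, and fix $s$ with $\sigma>1$. By Theorem~\ref{t2}, $\cM$ is holomorphic at $t=0$, so its value there is the constant term of its Laurent expansion. A type with $|I|=m$ contributes
\[
\frac{C_\ft}{m(s-1)+1+nt}=C_\ft\sum_{j\geq0}\frac{(-nt)^j}{(m(s-1)+1)^{j+1}}
\]
for some $0\leq n\leq m$. The only singular factors of $C_\ft$ at $t=0$ are its $m$ zeta functions (Lemma~\ref{coef}), so only $j\leq m$ affects the constant term. Thus $\cM_{\ba;\boldsymbol0,\boldsymbol0}$ has the required form. The $c_{m,j}$ are real, being Laurent coefficients at real points of the function $\cA_{\ba}$, which is real for real $s>1$. Finally, $\kappa\leq2k(1-\frac1k-\sigma)^++2\eps$ when $\eta=0$, and the bound follows from~\eqref{bound} on rescaling $\eps$.
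\end{proof}

\section{The region of absolute convergence}\label{s4}

\begin{lemma}\label{abs}
Let $0<\vartheta_i\leq\frac12$ and $\sum_i\vartheta_i\leq1$. If $\Re\lambda_i,\Re\mu_i\leq\vartheta_i-\delta$ for all $i$, then $\cA$ converges absolutely and $|\cA|\leq\zeta(1+\delta)^{4k}$.
\end{lemma}
\begin{proof}
Let $f_i(\theta)=\sum_{n\leq X}d(n)n^{\vartheta_i-\delta-1}\e(a_in\theta)$. By the inequalities of H\"older and Hausdorff--Young, the absolute values of the terms with all $n_i\leq X$ sum to at most
\[
\int_0^1\prod_if_i(\theta)\,d\theta\leq\prod_i\|f_i\|_{1/\vartheta_i}\leq\prod_i\Big(\sum_{n\geq1}\frac{d(n)^2}{n^{1+\delta}}\Big)^{1-\vartheta_i}\leq\zeta(1+\delta)^{4k}.\qedhere
\]
\end{proof}

Under~\eqref{box} we use two choices of the $\vartheta_i$.
\begin{itemize}
\item[(a)] If $\sigma\geq1$, take $\vartheta_i=\frac1k$. Then $\Re\lambda_i,\Re\mu_i\leq\vartheta_i-\frac1{4k}$.
\item[(b)] If $\eta<1$ and $\sigma\geq\sigma_1:=1-\frac1k+\frac{\eta+\eps}{k+1}$, take $\vartheta_i=\frac1k-\frac\eta{k+1}+b_i$, where $b_i=\max(|\Re\alpha_i|,|\Re\beta_i|)$. Then $\Re\lambda_i,\Re\mu_i\leq\vartheta_i-\frac\eps{k+1}$. Since $\eta\geq\frac32\sum b_i$, we have $\sum\vartheta_i\leq1$. Also $\vartheta_i\leq\frac14+\frac16$ if $k\geq4$, and $\vartheta_i\leq\frac13+\frac58b_i<\frac12$ if $k=3$.
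\end{itemize}

\section{Proof of Theorem~\ref{t2}}\label{s5}

Throughout, $r,r',\rho$ are rationals with reduced denominators $q,q',x$ respectively. For an integer $a\neq0$ we write $q_a:=q/(a,q)$ for the denominator of $ar$, and similarly $x_a$.

We list the convergents $r_0,r_1,\dots$ of an irrational $\theta$ starting from the nearest integer, so that their denominators increase strictly. We need two standard facts. If $r,r'$ are consecutive convergents, then $\theta$ lies between them and
\begin{equation}\label{cf}
|r-r'|=\frac1{qq'},\qquad|\theta-r|\geq\frac1{2qq'},\qquad|\theta-r'|\leq\frac1{q'^2}.
\end{equation}
The irrationals having $r$ as a convergent are those in an interval
\[
\fI_r=(r-\xi_-,r+\xi_+),\qquad\tfrac12q^{-2}\leq\xi_\pm=\xi_\pm(r)\leq q^{-2}.
\]

In place of the largest partial quotient of $r$ it is convenient to use
\[
L(r):=\max_{\rho\neq r}\frac1{x^2|r-\rho|}.
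\]

\begin{lemma}\label{L}
We have $1\leq L(r)\leq q$ and $L(ar)\leq|a|L(r)$. For consecutive convergents, $q'/q\leq L(r')$ and $L(r)\leq2L(r')$. For $U\geq0$,
\begin{equation}\label{mom}
\sumstar_{h\bmod q}L(ah/q)^U\ll q^{\max(1,U)}\log^32q.
\end{equation}
\end{lemma}
\begin{proof}
A suitable integer $\rho$ gives $L(r)\geq1$. As $x^2|r-\rho|\geq x/q$, we have $L(r)\leq q$, and the maximum is attained at some $\rho$ with $x\leq q$. This $\rho$ satisfies $0<|r'-\rho|\leq2|r-\rho|$, so $L(r)\leq2L(r')$. Taking $\rho=r$ in the definition of $L(r')$ gives $L(r')\geq q'/q$. The bound for $L(ar)$ follows from $x_a\geq x/|a|$.

Each reduced fraction with denominator $q_a$ occurs at most $q/q_a$ times modulo $1$ in~\eqref{mom}. Since $1\leq L\leq q$, it therefore suffices to treat $a=U=1$. Now $L(h/q)=q/(x|y|)$ for some $1\leq x,|y|\leq q$ with $hx\equiv y\pmod q$. For given $x,y$ this congruence has at most $(x,y)$ solutions $h$. So the sum is at most $2q\sum_{x,y\leq q}(x,y)/(xy)\ll q\log^32q$.
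\end{proof}

Next we consider a single Estermann function. With $\lambda=1-s-\alpha$ and $\mu=1-s-\beta$, it is
\[
D(\theta):=D_{\alpha,\beta}(s,\theta)=\sum_{x,y\geq1}x^{\lambda-1}y^{\mu-1}\e(xy\theta).
\]
Call $(\lambda,\mu)$ \emph{admissible} if $|\Re\lambda|,|\Re\mu|\leq1-2\delta$ and $|\lambda|,|\mu|,|\lambda-\mu|\geq\delta$. Put $T:=2+|\lambda|+|\mu|$ and
\[
u:=\max(|\Re\lambda|,|\Re\mu|)+\delta,\qquad v:=|\Re\lambda|+|\Re\mu|+2\delta-1,
\]
and note that $1+v-u\geq\delta$. For $\{z,z'\}=\{\lambda,\mu\}$ and real $\xi\neq0$ define
\[
p_z(r,\xi):=\zeta(1+z-z')\Gamma(z)\,q_a^{z'-z-1}(-2\pi ia\xi)^{-z}.
\]
We have the classical bound $\zeta(1+w)\ll\delta^{-1}(2+|w|)^{|\Re w|+\delta}$ for $|w|\geq\delta$, $|\Re w|\leq2$. Together with Stirling's formula it gives, for admissible pairs,
\begin{equation}\label{zg}
\zeta(1+z-z')\Gamma(z)e^{\pi|\Im z|/2}\ll\delta^{-A}T^{Au};
\end{equation}
the condition $|z'|\geq\delta$ is not needed here. Since $|a|^{-1}\leq|a|q_a^2/q^2\leq|a|$, it follows that
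\begin{equation}\label{pb}
p_z(r,\xi)\ll\delta^{-A}(|a|T)^{Au}q_a^{v}\,(q^2|\xi|)^{-u}\qquad(0<|\xi|\leq q^{-2}).
\end{equation}
The next two lemmas are proved in Section~\ref{s6}.

\begin{lemma}\label{size}
The function $\lambda\mu D(r)$ continues holomorphically to $|\Re\lambda|,|\Re\mu|<1$. For admissible pairs,
\[
D(r)\ll\delta^{-A}T^{Au}q^{v^+}L(r)^u.
\]
\end{lemma}

\begin{lemma}\label{step}
Let $(\lambda,\mu)$ be admissible, with $v\leq-\delta$. If $r,r'$ are consecutive convergents of $\theta$, then
\[
D(ar')=D(ar)+p_\lambda(r,\theta-r)+p_\mu(r,\theta-r)+O\big((|a|T/\delta)^Aq'^{\,v}\big).
\]
\end{lemma}

We now attach an index $i$ to the objects built from $(\lambda_i,\mu_i,a_i)$, and put $T:=\max_iT_i$, $U_i:=\sum_{j\neq i}u_j$ and $\Pi:=\prod_i\lambda_i\mu_i(\lambda_i-\mu_i)$. Let $\Omega\subset\C^{2k}$ be the convex open set on which, for every $i$,
\[
|\Re\lambda_i|+|\Re\mu_i|<1,\qquad|\Re\lambda_i|+|\Re\mu_i|+\sum_{j\neq i}\max(|\Re\lambda_j|,|\Re\mu_j|)<2.
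\]
Let $\Omega_\delta$ be the set on which, for every $i$, the pair $(\lambda_i,\mu_i)$ is admissible and
\begin{equation}\label{cond}
v_i\leq-\delta,\qquad v_i+U_i\leq1-\delta.
\end{equation}
Every compact subset of $\Omega\setminus\{\Pi=0\}$ lies in some $\Omega_\delta$. For each type put
\begin{equation}\label{defR}
R_\ft:=\sum_{r\in\Q/\Z}\ \sum_\pm\xi_\pm\prod_{i\in I}p_{i,z_i}(r,\pm\xi_\pm)\prod_{j\in J}D_j(a_jr).
\end{equation}

\begin{lemma}\label{main}
The series $\cA$ continues meromorphically to $\Omega$, and there
\begin{equation}\label{dec}
\cA=\mathcal E+\sum_\ft\frac{R_\ft}{1-Z},
\end{equation}
where $\Pi\mathcal E$ and all the $\Pi R_\ft$ are holomorphic. On $\Omega_\delta$ we have $\mathcal E,R_\ft\ll\delta^{-Ak}(HT)^A$.
\end{lemma}
\begin{proof}
Put
\[
F(\theta):=\prod_iD_i(a_i\theta),\qquad G_r(\theta):=\prod_i\big(D_i(a_ir)+p_{i,\lambda_i}(r,\theta-r)+p_{i,\mu_i}(r,\theta-r)\big),
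\]
and
\begin{equation}\label{defE}
\mathcal E:=F(0)+\sum_{0\neq r'\in\Q/\Z}\int_{\fI_{r'}}\big(F(r')-G_r(\theta)\big)\,d\theta,
\end{equation}
where $r$ is the convergent of $\theta$ that precedes $r'$.

We first work on $\Omega_\delta$, where $\sum_iu_i\leq2$. By Lemmas~\ref{L} and~\ref{size}, \eqref{cf} and~\eqref{pb}, the $j$-th factors of $F(r')$ and $G_r(\theta)$ are both $\ll\delta^{-A}(HT)^{Au_j}L(r')^{u_j}$. Exchanging the factors one at a time with Lemma~\ref{step}, we get
\[
\int_{\fI_{r'}}|F(r')-G_r(\theta)|\,d\theta\ll\delta^{-Ak}(HT)^AB(r'),\qquad B(r):=\sum_iq^{v_i-2}L(r)^{U_i}.
\]
In the same way $F(0)\ll\delta^{-Ak}(HT)^A$, and each term of~\eqref{defR} is $\ll\delta^{-Ak}(HT)^AB(r)$. For the latter we apply~\eqref{pb}, using $q_{a_i}^{v_i}\leq Hq^{v_i}$ for one $i\in I$ and $q_{a_i}^{v_i}\leq1$ for the others. By~\eqref{mom} and~\eqref{cond},
\[
\sum_{r\in\Q/\Z}B(r)\ll\sum_i\sum_{q\geq1}q^{v_i-2+\max(1,U_i)}\log^32q\ll k\delta^{-4}.
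\]
This proves the bounds, and shows that the series converge locally uniformly on $\Omega\setminus\{\Pi=0\}$. Their terms become holomorphic on $\Omega$ when multiplied by $\Pi$, so the same holds for their sums by Remark~\ref{conv}.

It remains to prove~\eqref{dec} at the points of $\Omega\setminus\{\Pi=0\}$ where all $\Re\lambda_i,\Re\mu_i$ are negative. (This suffices, since the region of absolute convergence is convex and so meets $\Omega$ in a connected set.) There $F$ is continuous and $\cA=\int_0^1F(\theta)\,d\theta$. For irrational $\theta$,
\[
F(\theta)=\lim_{n\to\infty}F(r_n)=F(0)+\sum_{n\geq0}\Big(\big[F(r_{n+1})-G_{r_n}(\theta)\big]+\big[G_{r_n}(\theta)-F(r_n)\big]\Big).
\]
Integrating gives $\cA=\mathcal E+\sum_{r\in\Q/\Z}\int_{\fI_r}(G_r(\theta)-F(r))\,d\theta$. On expanding the product, $G_r(\theta)-F(r)$ becomes a sum with one term for each type. On either side of $r$ that term is a constant multiple of $|\theta-r|^{-Z}$, and $\int_0^\xi t^{-Z}dt=\xi\cdot\xi^{-Z}/(1-Z)$. This gives~\eqref{dec}. Since $\Re Z<0$, the estimates above justify the termwise integration.
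\end{proof}

\section{Proof of Lemmas~\ref{size} and~\ref{step}}\label{s6}

\subsection{A series over the rationals}
The rationals with $X\leq x<2X$ are at least $(2X)^{-2}$ apart. Summing over dyadic ranges, we obtain for all $\theta\in\R$ and $Q\geq1$
\begin{equation}\label{count}
\sum_{\rho\in\Q}\frac{\min(x/Q,Q/x)^\delta}{(1+x^2|\theta-\rho|)^2}\ll\frac1\delta.
\end{equation}

Let $(\lambda,\mu)$ be admissible and $\nu:=\lambda+\mu-1$. For $\Im t\geq0$, $t\neq0$, define
\[
\Psi(t):=\frac1{2\pi i}\int_{\Re w=2}g(w)\zeta(2w-\nu)\Gamma(w)(-2\pi it)^{-w}\,dw,\qquad
g(w):=\frac{e^{(w-\lambda)^2}}{w-\lambda}+\frac{e^{(w-\mu)^2}}{w-\mu}.
\]
As $|\arg(-2\pi it)|\leq\frac\pi2$, the factor multiplying $g$ grows only polynomially on vertical lines. Moving the contour to $\Re w=u$ or to $\Re w=u+3$ crosses no pole and gives
\begin{equation}\label{psi1}
|\Psi(t)|+|t\Psi'(t)|\ll(T/\delta)^A|t|^{-u}(1+|t|)^{-3}.
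\end{equation}
The pole of $\zeta(2w-\nu)$ is cancelled by the zero of $g$ at $\frac{\lambda+\mu}2$. So moving to $\Re w=\delta-1$ crosses only the poles at $0,\lambda,\mu$, and gives
\begin{equation}\label{psi2}
\Psi(t)=\Psi(0)+\sum_{z\in\{\lambda,\mu\}}\zeta(1+z-z')\Gamma(z)(-2\pi it)^{-z}+O\big((T/\delta)^A|t|^{1-\delta}\big),
\end{equation}
where we \emph{define} $\Psi(0):=g(0)\zeta(-\nu)$. The function
\[
\lambda\mu\Psi(0)=-(\mu e^{\lambda^2}+\lambda e^{\mu^2})\zeta(1-\lambda-\mu)
\]
is entire, and $\Psi(0)\ll(T/\delta)^A$. We claim that
\begin{equation}\label{poinc}
D(r)=\sum_{\rho\in\Q}x^\nu\Psi\big(x^2(r-\rho)\big).
\end{equation}

We first bound the right side. For $\rho\neq r$ let $t=x^2|r-\rho|$. Then $t\geq1/L(r)$ and $x\leq qt$, so $|x^\nu|\leq x^{-\delta}q^{v^+}(1+t)$. By~\eqref{psi1} and~\eqref{count} with $Q=1$,
\begin{equation}\label{crude}
\sum_{\rho\in\Q}\big|x^\nu\Psi\big(x^2(r-\rho)\big)\big|\ll(T/\delta)^Aq^{v^+}L(r)^u.
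\end{equation}
The convergence is locally uniform. By Remark~\ref{conv}, $\lambda\mu$ times the right side of~\eqref{poinc} is therefore holomorphic for $|\Re\lambda|,|\Re\mu|<1$. So it is enough to prove~\eqref{poinc} when $\Re\lambda,\Re\mu<0$, and this will also give the continuation asserted in Lemma~\ref{size}.

The function $V(y):=\frac1{2\pi i}\int_{\Re w=1}y^we^{w^2}\frac{dw}w$ satisfies $V(y)+V(1/y)=1$. Hence for $\Im\theta>0$
\begin{align*}
D(\theta)&=\sum_{x,y\geq1}\big(x^{\lambda-1}y^{\mu-1}+x^{\mu-1}y^{\lambda-1}\big)V(y/x)\e(xy\theta)\\
&=\frac1{2\pi i}\int_{\Re w=2}g(w)\sum_{x\geq1}x^{\nu-w}\sum_{y\geq1}y^{w-1}\e(xy\theta)\,dw.
\end{align*}
We insert the Lipschitz summation formula (a case of Poisson summation, see~\cite{KR}),
\[
\sum_{y\geq1}y^{w-1}\e(y\tau)=\Gamma(w)\sum_{b\in\Z}\big(-2\pi i(\tau-b)\big)^{-w}\qquad(\Re w>1,\ \Im\tau>0),
\]
with $\tau=x\theta$. Extracting the greatest common divisor of $b$ and $x$ produces the factor $\zeta(2w-\nu)$, and we find $D(\theta)=\sum_\rho x^\nu\Psi(x^2(\theta-\rho))$. Now let $\theta\to r$ vertically. The term $\rho=r$ tends to $q^\nu\Psi(0)$ by~\eqref{psi2}. Dominated convergence applies to the other terms, by~\eqref{psi1} and $|\theta-\rho|\geq|r-\rho|$. This proves~\eqref{poinc}.

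\subsection{Proof of Lemma~\ref{size}}
If $u\geq\frac18$, the bound follows from~\eqref{crude} on enlarging $A$. Let $u<\frac18$ and $\omega:=\max(\Re\lambda,\Re\mu)$. If $\omega\leq-\delta$, then trivially $|D(r)|\leq\zeta(1+\delta)^2$. Otherwise consider
\[
e^{w^2}\frac{(\lambda+w)(\mu+w)}{(\lambda+w+2)(\mu+w+2)}D_{\alpha,\beta}(s-w,r),\qquad-\delta\leq\omega+\Re w\leq\tfrac13.
\]
This function is holomorphic in the strip, and bounded by~\eqref{crude}. It is $\ll\delta^{-2}$ on the left edge. On the right edge the real parts of $\lambda+w$ and $\mu+w$ lie in $[\frac1{12},\frac13]$, so~\eqref{crude} gives $\ll(T/\delta)^AL(r)^{1/3+\delta}$. We apply the three lines theorem at $w=0$. The right edge has weight $(\omega+\delta)/(\frac13+\delta)$, and $\omega+\delta\leq u$, so the lemma follows.\qed

\subsection{Proof of Lemma~\ref{step}}
Put $K:=(|a|T/\delta)^A$ and $\phi_\rho(\xi):=x_a^\nu\Psi(ax_a^2\xi)$. Since $\rho\mapsto a\rho$ permutes $\Q$, \eqref{poinc} gives
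\[
D(ar')-D(ar)=\sum_{\rho\in\Q}\big(\phi_\rho(r'-\rho)-\phi_\rho(r-\rho)\big).
\]
We have $\phi_\rho(0)\ll Kx^v$ and, by~\eqref{psi1} and~\eqref{psi2}, for $t=x^2|\xi|>0$,
\begin{gather}
|\phi_\rho(\xi)|+|\xi\phi_\rho'(\xi)|\ll Kx^vt^{-u}(1+t)^{-3},\label{phi1}\\
\phi_\rho(\xi)-\phi_\rho(0)=p_\lambda(\rho,\xi)+p_\mu(\rho,\xi)+O(Kx^vt^{1-\delta}).\label{phi2}
\end{gather}

\emph{The term $\rho=r$.} By~\eqref{cf}, \eqref{phi1} and the mean value theorem, replacing $\phi_r(r'-r)$ by $\phi_r(\theta-r)$ costs $O(Kq^v(q/q')^{1-u})$. Then~\eqref{phi2} gives the two main terms, with an error $O(Kq^v(q/q')^{1-\delta})$. Both errors are $O(Kq'^{\,v})$, since $1-\delta\geq1-u\geq-v$.

\emph{The terms $\rho\neq r$ with $x\leq q'/2$.} Let $t=x^2|r-\rho|$. We have $|r-r'|/|r-\rho|\leq x/q'\leq\frac12$ and $t\geq x/q'$. By the mean value theorem, the term is
\[
\ll Kx^v\,\frac x{q'}\Big(\frac x{q'}\Big)^{-u}(1+t)^{-3}\leq Kq'^{\,v}\Big(\frac x{q'}\Big)^\delta(1+t)^{-3}.
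\]

\emph{The terms $\rho\neq r$ with $x>q'/2$.} We bound the two values of $\phi_\rho$ separately. For each of them the quantity $t=x^2|\xi|$ is either $0$ or at least $\frac12$. Since $v\leq-\delta$, each is $\ll Kq'^{\,v}(q'/x)^\delta(1+t)^{-3}$.

By~\eqref{count} with $Q=q'$, the last two ranges contribute $O(Kq'^{\,v}/\delta)$.\qed

\section{The completion of the proof of Theorem~\ref{t2}}\label{s7}

It remains to compare~\eqref{dec} with $\cM$. From now on $\delta:=\eps/(10k)^3$. Since $c^k\leq e^ck!$ for $c>0$, any factor $\delta^{-Ak}$ is $\ll_\eps k^{Ak}$ with a larger $A$. The point $s_\ft$ need not correspond to a point of $\Omega$, so we estimate $C_\ft$ directly.

\begin{lemma}\label{coef}
Let $|I|\geq\frac{k+2}2$. On the region given by~\eqref{box} and $S<\frac7{10}$, the series defining $C_\ft$ converges and $C_\ft\prod_{i\in I}(\alpha_i-\beta_i)$ is holomorphic. If moreover $|\Re\alpha_i|,|\Re\beta_i|\leq\frac{1-\eps/2}{2(k-1)}$ and $|\alpha_i-\beta_i|\geq\delta$ for all $i$, then $C_\ft\ll_\eps k^{Ak}Y^AH^{S+\eps/2}$.
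\end{lemma}
\begin{proof}
We bound the series absolutely under the additional hypotheses. The first assertion then follows from Remark~\ref{conv}, as $\eps$ is arbitrary.

Let $m=|I|$, so that $|J|\leq m-2$, and split $S=S_I+S_J$ according to the index. At $s=s_\ft$ we have $1-s=\frac1m(1+\sum_{i\in I}\alpha_i^*)$. It follows that $z_i$ for $i\in I$, and $\lambda_j,\mu_j$ for $j\in J$, have real part at least $\frac\eps{2k}$. Also
\[
|\Re\lambda_i|,\,|\Re\mu_i|\leq\tfrac1m+\tfrac1{k-1}\leq\tfrac56\qquad(1\leq i\leq k).
\]
In particular $\sum_iu_i\ll1$ and $T\ll Y$. As $\sum_I\Im z_i=0$, the sine in~\eqref{defC} is at most $\prod_Ie^{\pi|\Im z_i|/2}$ in modulus. By~\eqref{zg}, the sine, zeta and gamma factors together are $\ll\delta^{-Ak}Y^A$. Since $|a_i|\geq q/q_{a_i}$ and $Z=1$,
\[
\prod_{i\in I}\big||a_i|^{-z_i}q_{a_i}^{z_i'-z_i-1}\big|\leq\frac1q\sum_{i\in I}q_{a_i}^{-W},\qquad W:=\sum_{i\in I}(1-\Re z_i')\geq m-1-S_I.
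\]
By Lemma~\ref{size} and~\eqref{mom}, applied to the largest of the $L(a_jh/q)$,
\[
\sumstar_{h\bmod q}\ \prod_{j\in J}|D_j(a_jh/q)|\ll\delta^{-Ak}Y^Aq^{1+\gamma}\log^32q,\qquad\gamma:=\sum_{j\in J}v_j^++\Big(\sum_{j\in J}u_j-1\Big)^+.
\]

We claim that $\gamma\leq S+3k\delta$ and $W-\gamma\geq\frac98$. This is clear if $J=\emptyset$. If $J\neq\emptyset$ and $m\geq4$, then $k\geq5$, so $v_j\leq2\delta$. Also $\sum_Ju_j\leq1+S+k\delta$ and $W\geq3-S$, and the claim follows. If $m=3$ and $J=\{j\}$, then $u_j<1$ and $v_j\leq\frac23S_I+S_J-\frac13+2\delta$. Hence $W-\gamma\geq\min(2-S,\frac73-\frac53S)-2\delta$, and the claim follows again. Finally, writing $q=\ell n$ with $\ell=(a_i,q)$ and using the divisor bound,
\[
\sum_{q\geq1}q^\gamma q_{a_i}^{-W}\log^32q\leq\sum_{\ell\mid a_i}\ell^\gamma\sum_{n\geq1}n^{-9/8}\log^3(2\ell n)\ll_\eps H^{S+\eps/2}.\qedhere
\]
\end{proof}

The function $\cM$ is symmetric in $\alpha_i$ and $\beta_i$, so it cannot have a simple pole along $\alpha_i=\beta_i$. Thus, in the region of Lemma~\ref{coef}, it is holomorphic wherever none of its denominators $1-Z$ vanishes.

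\subsection{The polar part}
Assume~\eqref{box}. Near any point with $\sigma\geq1$, the series $\cA$ converges absolutely by (a) of Section~\ref{s4}; this covers the case $\eta\geq1$. If $S<\frac7{10}$, then $\cM$ is holomorphic there as well, since $\Re Z\leq S<1$.

The rest of the region in Theorem~\ref{t2} lies in the convex open set $\mathcal D$ given by~\eqref{box} and
\[
N:=(k+1)|1-\sigma|+3S<2.
\]
Since $k\geq3$, the two sums in the definition of $\Omega$ are at most $N/2$ and $N$ respectively. So Lemma~\ref{main} continues $\cA$ to $\mathcal D$.

If $|I|\leq\frac{k+1}2$, then $\Re Z\leq N/2<1$ on $\mathcal D$. If $|I|\geq\frac{k+2}2$, then $R_\ft=C_\ft$ on the hyperplane $Z=1$. Indeed, there the lengths $\xi_\pm$ cancel from~\eqref{defR}, and
\[
\sum_\pm\prod_{i\in I}(\mp2\pi ia_i)^{-z_i}=\frac1\pi\sin\Big(\pi\sum_{i\in I,\,a_i>0}z_i\Big)\prod_{i\in I}|a_i|^{-z_i}.
\]
Hence~\eqref{dec} shows that $\Pi\cdot(\cA-\cM)$ is holomorphic on $\mathcal D$. The $3k$ distinct hyperplanes making up $\{\Pi=0\}$ all pass through $(s,\balpha,\bbeta)=(1,\boldsymbol0,\boldsymbol0)$, where $\cA-\cM$ is holomorphic. So $\Pi\cdot(\cA-\cM)$ vanishes on each of them near that point, and by convexity on its whole intersection with $\mathcal D$. Therefore $\cA-\cM$ is holomorphic on $\mathcal D$.

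\subsection{The bound}
Take a point as in the second part of Theorem~\ref{t2}. Replace every $(\alpha_i,\beta_i)$ by $(\alpha_i+w,\beta_i+2w)$, where $|w|\leq10k\delta$. This moves each shift by at most $\eps/(50k^2)$ and $S$ by at most $\eps/100$, so $\cA-\cM$ is holomorphic in $w$.

Each of $\lambda_i$, $\mu_i$, $\lambda_i-\mu_i$ and $1-Z$ is a linear function of $w$ whose slope has modulus at least $1$. Thus the conditions
\[
|\lambda_i|,\,|\mu_i|,\,|\lambda_i-\mu_i|\geq\delta\ \text{ for all }i,\qquad|1-Z|\geq3^{-k}\delta\ \text{ for all types}
\]
hold on the whole circle $|w|=\varrho$, unless $\varrho$ lies in a set of measure at most $(6k+2)\delta$. We fix such a circle with $0<\varrho\leq10k\delta$. On it we have the following bounds.
\begin{itemize}
\item By Lemma~\ref{coef}, $\cM\ll_\eps P:=k^{Ak}Y^AH^{\eta+\eps}$.
\item If $\sigma\geq\sigma_2:=\min(1,\sigma_1)$, then $\cA\ll_\eps k^{Ak}$. This is Lemma~\ref{abs}, with the $\vartheta_i$ that (a) or (b) assigns to the centre.
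\item If $\sigma\leq1$, then $N\leq2-\eps/2$, so the circle lies in $\Omega_\delta$. By Lemma~\ref{main}, $\cA\ll_\eps P\,(H(1+|s|))^A$.
\end{itemize}
Put $\sigma_0:=1-\frac{2-2\eta-\eps}{k+1}$. By the maximum principle in $w$, we have for $\sigma\geq\sigma_0$
\[
\cA-\cM\ll_\eps P\,\big(H(1+|s|)\big)^A,\qquad\text{and}\qquad\cA-\cM\ll_\eps P\quad\text{if also }\sigma\geq\sigma_2.
\]
This proves~\eqref{bound} unless $\sigma_0\leq\sigma<\sigma_2$. In that case we apply the three lines theorem to $s'\mapsto e^{(s'-s)^2}(\cA-\cM)(s')$ on the strip $\sigma_0\leq\Re s'\leq\sigma_2$. At $s'=s$ the left edge has weight
\[
\frac{\sigma_2-\sigma}{\sigma_2-\sigma_0}\leq\frac{\sigma_1-\sigma}{\sigma_1-\sigma_0}=\kappa,
\]
which gives~\eqref{bound}. This proves Theorem~\ref{t2}.\qed

\end{document}
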